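\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\FRESH}{\mathrm{FRESH}}
\newcommand{\bb}{\mathbb}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}
\title{Fresh function spectra and narrow systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fresh function spectrum of a forcing poset is the set of regular cardinals on which the poset adds a new function all of whose proper initial segments are old. Fischer, Koelbing, and Wohofsky raised the question of which sets are the spectra of homogeneous posets and proved that, under GCH, every Easton closed set is one. In this paper, we treat the sets that are not Easton closed. We prove that it is consistent with GCH that \emph{every} set of regular cardinals is the spectrum of a homogeneous poset, and we prove from GCH alone that every countable set containing $\aleph_0$ is such a spectrum. We then use narrow systems to show that neither result can be made a theorem of GCH about all sets. In particular, assuming the consistency of a supercompact cardinal, ZFC + GCH does not decide whether $\{\aleph_n \mid 0<n<\omega\}$ is the spectrum of a homogeneous poset.
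\end{abstract}
\maketitle

\section{Introduction}

Many forcing arguments turn on showing that a poset adds no \emph{fresh} function on some cardinal, that is, no new function all of whose proper initial segments lie in the ground model. This is the main step in Mitchell's proof of the consistency of the tree property at $\aleph_2$ \cite{mitchell} and in Hamkins's work on large cardinals in forcing extensions \cite{hamkins}. In \cite{fkw}, Fischer, Koelbing, and Wohofsky study the set $\FRESH(\bb P)$ of all regular cardinals on which a poset $\bb P$ adds a fresh function, and they consider the question of which sets have this form. A lottery sum simply takes the union of the spectra of its summands, so the question is posed for homogeneous posets. We call the spectrum of such a poset \emph{realizable}.

The natural way to realize a set $S$ is to add a Cohen subset to each member of $S$ with an Easton product. It is shown in \cite{fkw} that, under GCH, the spectrum of this product is the \emph{Easton closure} of $S$. In addition to $S$, this contains the successor of every singular limit point of $S$ and every regular limit point of $S$ that is not Mahlo. Hence GCH implies that every Easton closed set is realizable. It is also shown in \cite{fkw}, using a maximality principle of Todor\v{c}evi\'{c} that contradicts CH, that consistently some sets are not realizable. This leaves the case of GCH and sets that are not Easton closed. A few such sets can be realized by collapsing cardinals. For example, the spectrum of $\Coll(\omega,\aleph_\omega)$ is $\{\aleph_n \mid n<\omega\}$. But this does not help with sets as simple as $\{\aleph_{2n} \mid n<\omega\}$ or $\{\aleph_n \mid 0<n<\omega\}$.

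We show that the statement ``every set of regular cardinals is realizable'' is independent of ZFC + GCH, with large cardinals used only for the consistency of its failure. We also determine what GCH proves about sets $S$ with $|S|\le\min(S)$, which include all countable sets. Such a set is realizable whenever it contains the successors of its limit points \emph{of cofinality less than $\min(S)$}, and it is consistent with GCH that this condition is also necessary. Thus the first of the two sets above is realizable in every model of GCH, while the realizability of the second is independent. For sets with $|S|>\min(S)$, we do not have an exact description of what GCH alone proves.

All of these results come from looking at one object. Suppose that $b_i$ is a fresh function on $\tau_i$ for each $i<\sigma$, where the cardinals $\tau_i$ increase to a singular cardinal $\delta$. For $f\in\prod_{i<\sigma}\tau_i$, consider the sequence $\langle b_i\rest f(i) \mid i<\sigma\rangle$, up to a change on a bounded set of indices. If these sequences are old but the family of all of them is new, then we obtain a fresh function on $\delta^+$. This can be avoided in two ways. We can make the individual sequences new, or we can put the whole family into the ground model. The first way is open to us when we are allowed to add a new $\sigma$-sequence. The second requires a narrow system with no cofinal branch in the ground model.

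Narrow systems are due to Magidor and Shelah \cite{magidorshelah}. The narrow system property and the model in which it holds globally are due to Lambie-Hanson \cite{lh_squares}, who later extended both to systems indexed by directed sets \cite{lh_revisited}. The mixing argument in Section \ref{omitSect} is a variant of Mitchell's argument from \cite{mitchell}. The plan of Section \ref{everySect}, in which a well-behaved poset is split into a part that adds an incompact object and a part that trivializes it, goes back to Kunen \cite{kunen}. It is used for indexed square sequences in \cite{cfm}.

The paper is organized in the following way. Section \ref{spectrumSect} contains the basic definitions, and Section \ref{prelimSect} collects what we need about projections and products. In Section \ref{omitSect}, we realize sets that omit successors of singular limit points, assuming only GCH. In Section \ref{narrowSect}, we use narrow systems to show that the hypothesis of that theorem cannot be weakened. In Section \ref{everySect}, we construct a model of GCH in which every set is realizable. We close with some questions.

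We follow \cite{jech} for undefined notation. A poset is \emph{$\mu$-closed} if every decreasing sequence of length less than $\mu$ has a lower bound, and we allow posets to be preorders. $\Add(\tau,1)$ is ${}^{<\tau}2$, ordered by reverse inclusion. The length of a sequence $s$ is $\lh(s)$, and two sequences are \emph{comparable} if one is an initial segment of the other. If $s$ and $x$ are binary sequences and $\lh(s)\le\lh(x)$, then $s+x$ is the sum of $s$ and $x\rest\lh(s)$ modulo $2$. An ordinal $\delta>0$ is a \emph{limit point} of a set $S$ if $\sup(S\cap\delta)=\delta$. Regular cardinals are always infinite.

\section{Fresh function spectra} \label{spectrumSect}

\begin{definition}[\cite{fkw}]
Let $V\subseteq V'$ be transitive models of ZFC with the same ordinals, and let $\lambda$ be regular in $V$. A function $d:\lambda\rightarrow\On$ in $V'$ is \emph{fresh over $V$} if $d\notin V$ and $d\rest\beta\in V$ for all $\beta<\lambda$. If $\bb P$ is a poset, then $\FRESH(\bb P)$ is the set of regular cardinals $\lambda$ such that some condition in $\bb P$ forces that there is a function on $\lambda$ that is fresh over the ground model.
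\end{definition}

Since every set in $V$ can be well-ordered in $V$, nothing changes if we allow $d$ to take arbitrary values in $V$.

\begin{definition}
A poset $\bb P$ is \emph{weakly homogeneous} if, for all $p,q\in\bb P$, there is an automorphism $\pi$ of $\bb P$ such that $\pi(p)$ is compatible with $q$. A set $S$ of regular cardinals is \emph{realizable} if $S=\FRESH(\bb P)$ for some weakly homogeneous poset $\bb P$.
\end{definition}

\begin{remark} \label{homogeneousRemark}
If $\bb P$ is weakly homogeneous, then the trivial condition decides every statement with parameters from the ground model. Therefore $\FRESH(\bb P)$ can be read off from any one generic extension. By a theorem of Koppelberg and Solovay (see \cite{stepanekrubin}), a weakly homogeneous complete Boolean algebra is a power of a homogeneous one. So the same sets are realizable if we insist on homogeneous complete Boolean algebras.
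\end{remark}

The following weakening of Easton closure will turn out to be the relevant one.

\begin{definition}
A nonempty set $S$ of regular cardinals is \emph{weakly Easton closed} if $\delta^+\in S$ for every limit point $\delta$ of $S$ such that $\cf(\delta)<\min(S)$.
\end{definition}

Every set containing $\aleph_0$ is weakly Easton closed. A countable set that does not contain $\aleph_0$ is weakly Easton closed iff it is Easton closed.

We will use two well-known observations.

\begin{proposition} \label{basicProp}
Let $\bb P$ be a poset.
\begin{enumerate}
\item If $\lambda$ is regular and $|\bb P|<\lambda$, then $\lambda\notin\FRESH(\bb P)$.
\item If $\FRESH(\bb P)$ has no element less than or equal to $\sigma$, then $\bb P$ adds no new $\sigma$-sequence of elements of $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), suppose $p$ forces that $\dot d$ is a function on $\lambda$ whose proper initial segments are in $V$. For $q\le p$, let $X_q$ be the set of $\beta<\lambda$ such that $q$ decides $\dot d\rest\beta$. Choose $\beta<\lambda$ above all of the sets $X_q$ that are bounded in $\lambda$. The conditions $q$ that decide $\dot d\rest\beta$ are dense below $p$. For each of them, $X_q$ is unbounded, so $q\Vdash\dot d\in V$.

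For (2), suppose $d$ is a new sequence of elements of $V$ of least possible length $\alpha\le\sigma$. Then $\alpha$ is a limit ordinal. If $\langle\alpha_i\mid i<\cf^V(\alpha)\rangle\in V$ is increasing and cofinal in $\alpha$, then $i\mapsto d\rest\alpha_i$ is fresh.
\end{proof}

\section{Forcing preliminaries} \label{prelimSect}

In this section, we recall some standard facts and derive a lemma that both of our constructions will use.

\begin{definition}
A map $\pi:\bb B\rightarrow\bb P$ is a \emph{projection} if it preserves the order and the trivial condition and, whenever $q\le\pi(p)$, there is $p'\le p$ such that $\pi(p')\le q$.
\end{definition}

\begin{fact} \label{projectionFact}
Suppose $\pi:\bb B\rightarrow\bb P$ is a projection and $G$ is $\bb B$-generic over $V$. Let $G'$ be the upward closure of $\pi[G]$.
\begin{enumerate}
\item $G'$ is $\bb P$-generic over $V$, and $G$ is generic over $V[G']$ for the suborder $\pi^{-1}[G']$ of $\bb B$.
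\item Let $\dot d$ be a $\bb P$-name, which we also regard as a $\bb B$-name for its interpretation by $G'$. For $p\in\bb B$ and ordinals $\beta$ and $x$, we have $p\Vdash_{\bb B}\dot d(\beta)=x$ iff $\pi(p)\Vdash_{\bb P}\dot d(\beta)=x$.
\end{enumerate}
\end{fact}

\begin{definition}
A set $R$ of regular cardinals is \emph{sparse} if $\sup(R\cap\mu)<\mu$ for every regular cardinal $\mu$. A \emph{standard product over $R$} is a full-support product $\bb B=\prod_{\tau\in R}\bb B_\tau$ in which each $\bb B_\tau$ is $\tau$-closed and has size at most $\tau$. If $X$ is a set of ordinals, then $\bb B\rest X$ is the product over $R\cap X$, and $G\rest X$ is the filter induced on it by a generic filter $G$.
\end{definition}

If $|R|\le\min(R)$, then $R$ is sparse. If there are no weakly inaccessible cardinals, then every set of regular cardinals is sparse. The next fact is due to Easton (see \cite[Chapter 15]{jech}).

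\begin{fact} \label{eastonFact}
Assume GCH. Let $\bb B$ be a standard product over a sparse set $R$, let $G$ be $\bb B$-generic over $V$, and let $\mu$ be regular.
\begin{enumerate}
\item $\bb B\rest(\mu+1)$ has size at most $\mu$, and $\bb B\rest(R\setminus(\mu+1))$ is $\mu^+$-closed.
\item Every function from $\mu$ to $\On$ in $V[G]$ is in $V[G\rest(\mu+1)]$.
\item $V[G]$ has the same cofinalities as $V$ and satisfies GCH.
\end{enumerate}
\end{fact}

\begin{lemma} \label{removalLemma}
Assume GCH. Let $\bb B$ be a standard product over a sparse set $R$, and let $G$ be $\bb B$-generic over $V$. Suppose $X\subseteq R$ is in $V$, $\lambda\notin X$ is regular, and $|\bb B\rest(X\cap\lambda)|<\lambda$. Then no function on $\lambda$ in $V[G]$ is fresh over $V[G\rest(R\setminus X)]$. In particular, this holds if $X=\{\tau\}$ for some $\tau\neq\lambda$.
\end{lemma}

\begin{proof}
Let $d:\lambda\rightarrow\On$ be in $V[G]$. By Fact \ref{eastonFact}(2), $d\in V[G\rest(\lambda+1)]$. As $\lambda\notin X$, this model is contained in $V[G\rest(R\setminus X)][G\rest(X\cap\lambda)]$. The latter is an extension of $V[G\rest(R\setminus X)]$ by a poset of size less than $\lambda$, and $\lambda$ is regular in $V[G\rest(R\setminus X)]$. Now apply Proposition \ref{basicProp}(1).
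\end{proof}

\section{Omitting successors of singular cardinals} \label{omitSect}

In this section, we show that GCH suffices to realize many sets that are not Easton closed. We prepare several candidates for the Cohen subset of each cardinal in $S$, let a Cohen subset of $\min(S)$ choose among them, and keep only the chosen candidates.

\begin{theorem} \label{omitThm}
Assume GCH. Let $S$ be a weakly Easton closed set of regular cardinals such that $|S|\le\min(S)$. Then there is a weakly homogeneous, cofinality-preserving poset $\bb P$ such that $\FRESH(\bb P)=S$.
\end{theorem}

\begin{proof}
Let $\rho=\min(S)$, and enumerate $S\setminus\{\rho\}$ injectively as $\langle\tau_\iota\mid\iota<\eta\rangle$, where $\eta\le\rho$. The enumeration need not be increasing. Let $T=\{t\in{}^{<\rho}2\mid\lh(t)<\eta\}$. Let $\bb C=\Add(\rho,1)$, and let $\bb H$ be the full-support product
\[
\bb H=\prod_{t\in T}\Add(\tau_{\lh(t)},1).
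\]
For $\iota<\eta$, the factors indexed by sequences of length $\iota$ are at most $\rho$ copies of $\Add(\tau_\iota,1)$. By GCH, their product is a $\tau_\iota$-closed poset of size $\tau_\iota$. Thus $\bb H$ is a standard product over $S\setminus\{\rho\}$, and $\bb C\times\bb H$ is a standard product over $S$.

The poset $\bb P$ has the same conditions as $\bb C\times\bb H$. We let $(s',h')\le_{\bb P}(s,h)$ iff
\begin{itemize}
\item $s'\supseteq s$;
\item $h'(t)\supseteq h(t)$ for every $t\in T$ that is comparable with $s'$.
\end{itemize}
If $s''\supseteq s'$, then every sequence comparable with $s''$ is comparable with $s'$, so this relation is transitive.

\begin{claim}
The identity map is a projection from $\bb C\times\bb H$ to $\bb P$.
\end{claim}

\begin{proof}
The map preserves the order. Suppose $(s',h')\le_{\bb P}(s,h)$. Let $h''(t)=h'(t)$ if $t$ is comparable with $s'$, and let $h''(t)=h(t)$ otherwise. Then $(s',h'')$ extends $(s,h)$ in $\bb C\times\bb H$, and $(s',h'')\le_{\bb P}(s',h')$.
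\end{proof}

\begin{claim}
$\bb P$ is weakly homogeneous.
\end{claim}

\begin{proof}
Fix conditions $(s,h)$ and $(s',h')$. By extending one of them, we may assume that $\lh(s)=\lh(s')$. Every $x\in{}^\rho2$ induces an automorphism of $\bb P$, which sends $(u,g)$ to $(u+x,\langle g(t+x)\mid t\in T\rangle)$. By applying one of these, we may assume that $s=s'$. Every sequence $\langle y_t\mid t\in T\rangle$ with $y_t\in{}^{\tau_{\lh(t)}}2$ also induces an automorphism, which sends $(u,g)$ to $(u,\langle g(t)+y_t\mid t\in T\rangle)$. Choose the $y_t$ so that $h(t)+y_t$ is comparable with $h'(t)$ for all $t$. The image of $(s,h)$ is then compatible with $(s,h')$.
\end{proof}

It follows from these claims and Fact \ref{eastonFact}(3) that $\bb P$ preserves cofinalities.

\begin{claim}
$S\subseteq\FRESH(\bb P)$.
\end{claim}

\begin{proof}
Let $K$ be $\bb C\times\bb H$-generic over $V$, and let $G$ be the induced $\bb P$-generic filter. Let $r\in{}^\rho2$ and $k_t\in{}^{\tau_{\lh(t)}}2$, for $t\in T$, be the generic functions added by $K$. Each of these is fresh over $V$, and $r\in V[G]$.

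Fix $\iota<\eta$, and let $t=r\rest\iota$. If $(s,h)\in G$, then there is $(s',h')\in K$ with $(s',h')\le_{\bb P}(s,h)$. Since $t$ is comparable with $s'$, we have $h(t)\subseteq h'(t)\subseteq k_t$. As $K\subseteq G$, it follows that $k_t=\bigcup\{h(t)\mid(s,h)\in G\}\in V[G]$. Hence $\tau_\iota\in\FRESH(\bb P)$.
\end{proof}

\begin{claim}
$\FRESH(\bb P)\subseteq S$.
\end{claim}

\begin{proof}
Suppose for a contradiction that $\lambda\notin S$ is regular and $(s,h)$ forces in $\bb P$ that $\dot d$ is a fresh function on $\lambda$. Then $(s,h)$ also forces this in $\bb C\times\bb H$.

Apply Lemma \ref{removalLemma} to $\bb C\times\bb H$ and $X=\{\rho\}$. It shows that $\dot d$ is forced to lie in the extension by $\bb H$. After extending $(s,h)$ in $\bb C\times\bb H$, we may therefore assume that there is an $\bb H$-name $\dot e$ such that $(s,h)\Vdash_{\bb C\times\bb H}\dot d=\dot e$. Then $h$ forces in $\bb H$ that $\dot e$ is a fresh function on $\lambda$. From now on, $s$ is fixed.

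Write $\bb H=\bb H_0\times\bb H_1$, where $\bb H_0$ consists of the factors indexed by sequences $t$ with $\lh(t)\le\lh(s)$. Thus $\bb H_0=\bb H\rest X$, where $X=\{\tau_\iota\mid\iota<\eta\text{ and }\iota\le\lh(s)\}$. Note that $|X|<\rho$. We check that $|\bb H\rest(X\cap\lambda)|<\lambda$.
\begin{itemize}
\item If $X\cap\lambda$ is empty, this is trivial.
\item If $X\cap\lambda$ has a largest element $\tau$, then $|\bb H\rest(X\cap\lambda)|\le\tau^{|X|}=\tau<\lambda$.
\item Otherwise, $\nu=\sup(X\cap\lambda)$ is a limit point of $S$ of cofinality less than $\rho$. So $\nu$ is singular and $\nu^+\in S$. Since $\lambda$ is regular and is not in $S$, we have $\nu^+<\lambda$, and $|\bb H\rest(X\cap\lambda)|\le\nu^+$.
\end{itemize}
By Lemma \ref{removalLemma}, applied this time to $\bb H$, the condition $h$ forces that $\dot e$ lies in the extension by $\bb H_1$. After extending $h$, we may assume that there is an $\bb H_1$-name $\dot e_1$ such that $h\Vdash_{\bb H}\dot e=\dot e_1$.

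The $\bb H_1$-part of $h$ forces that $\dot e_1\notin V$, so there is $\beta<\lambda$ for which it does not decide $\dot e_1(\beta)$. Choose ordinals $x_0\neq x_1$ and conditions $h^0,h^1\le h$, both with the same $\bb H_0$-part as $h$, such that $h^\epsilon\Vdash_{\bb H}\dot e_1(\beta)=x_\epsilon$ for $\epsilon<2$. Define $h^*\le h$ by
\[
h^*(t)=
\begin{cases}
h^0(t) & \text{if } t\supseteq s^\frown\langle0\rangle,\\
h^1(t) & \text{if } t\supseteq s^\frown\langle1\rangle,\\
h(t) & \text{otherwise.}
\end{cases}
\]
Find $h^{**}\le h^*$ in $\bb H$ and an ordinal $x$ such that $h^{**}\Vdash_{\bb H}\dot e_1(\beta)=x$.

Fix $\epsilon<2$, and let $s_\epsilon=s^\frown\langle\epsilon\rangle$. In $\bb C\times\bb H$, both $(s_\epsilon,h^{**})$ and $(s_\epsilon,h^\epsilon)$ extend $(s,h)$, so they force $\dot d=\dot e_1$. By Fact \ref{projectionFact}(2),
\[
(s_\epsilon,h^{**})\Vdash_{\bb P}\dot d(\beta)=x
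\qquad\text{and}\qquad
(s_\epsilon,h^\epsilon)\Vdash_{\bb P}\dot d(\beta)=x_\epsilon.
\]
If $t\in T$ is comparable with $s_\epsilon$, then either $t\supseteq s_\epsilon$ or $t\subseteq s$. In both cases $h^*(t)=h^\epsilon(t)$. Hence $(s_\epsilon,h^{**})\le_{\bb P}(s_\epsilon,h^\epsilon)$, so $x=x_\epsilon$. This holds for both values of $\epsilon$, contradicting $x_0\neq x_1$.
\end{proof}

This completes the proof of the theorem.
\end{proof}

\begin{corollary} \label{countableCor}
Assume GCH. Every countable set of regular cardinals that contains $\aleph_0$ is the spectrum of a weakly homogeneous, cofinality-preserving poset.
\end{corollary}

\section{Narrow systems and closure of the spectrum} \label{narrowSect}

In this section, we show that it is consistent with GCH that every nonempty realizable set is weakly Easton closed. We begin by recalling the narrow systems of \cite{lh_revisited}.

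\begin{definition}
Let $\Lambda$ be a directed partial order with no largest element, and let $d_\Lambda$ be the least size of an unbounded subset of $\Lambda$. A \emph{$\Lambda$-system} consists of pairwise disjoint nonempty sets $\langle L_u\mid u\in\Lambda\rangle$ and a nonempty set $\mathcal R$ of transitive relations on their union, satisfying the conditions below. We write $\ell(x)=u$ if $x\in L_u$.
\begin{enumerate}
\item If $R\in\mathcal R$ and $x<_Ry$, then $\ell(x)<\ell(y)$.
\item If $R\in\mathcal R$, $x,y<_Rz$, and $\ell(x)\le\ell(y)$, then $x\le_Ry$.
\item If $u<v$, then there are $x\in L_u$, $y\in L_v$, and $R\in\mathcal R$ such that $x<_Ry$.
\end{enumerate}
The \emph{width} of the system is the maximum of $|\mathcal R|$ and $\sup_{u}|L_u|$. The system is \emph{narrow} if the successor of its width is less than $d_\Lambda$. A \emph{cofinal branch through $R$} is a set $A$ such that any two elements of $A$ have a common $\le_R$-upper bound and $\ell[A]$ is cofinal in $\Lambda$. $NSP(\Lambda)$ asserts that every narrow $\Lambda$-system has a cofinal branch through one of its relations.
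\end{definition}

The systems that concern us arise from the following objects.

\begin{definition}
A sequence $\vec\tau=\langle\tau_i\mid i<\sigma\rangle$ is \emph{suitable} if $\sigma$ is regular, $\vec\tau$ is an increasing sequence of regular cardinals, and $\tau_0>\sigma^+$. Let $\Lambda_{\vec\tau}$ be $\prod_{i<\sigma}\tau_i$, ordered pointwise. A \emph{coherent family for $\vec\tau$} is a family $e=\langle e_f(i)\mid f\in\Lambda_{\vec\tau},\ i<\sigma\rangle$ such that:
\begin{enumerate}
\item each $e_f(i)$ is a function from $f(i)$ to $\On$;
\item if $f\le g$, then $e_f(i)\subseteq e_g(i)$ for all sufficiently large $i<\sigma$.
\end{enumerate}
A sequence $\langle c_i\mid i<\sigma\rangle$ of functions $c_i:\tau_i\rightarrow\On$ \emph{trivializes} $e$ if, for every $f\in\Lambda_{\vec\tau}$, we have $e_f(i)\subseteq c_i$ for all sufficiently large $i$. The family is \emph{trivial} if some sequence trivializes it.
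\end{definition}

\begin{proposition} \label{systemProp}
Let $\vec\tau$ be suitable and of length $\sigma$. If every $\Lambda_{\vec\tau}$-system of width at most $\sigma$ has a cofinal branch, then every coherent family for $\vec\tau$ is trivial. In particular, this follows from $NSP(\Lambda_{\vec\tau})$.
\end{proposition}

\begin{proof}
Let $e$ be a coherent family. For $f\in\Lambda_{\vec\tau}$, let $L_f=\{f\}$. For $k<\sigma$, let $f<_{R_k}g$ iff $f\le g$, $f\neq g$, and $e_f(i)\subseteq e_g(i)$ for all $i\ge k$. These relations are transitive and satisfy (1). If $f,g<_{R_k}h$ and $f\le g$, then, for $i\ge k$, both $e_f(i)$ and $e_g(i)$ are initial segments of $e_h(i)$, so $e_f(i)\subseteq e_g(i)$. This gives (2), and (3) is the coherence of $e$. The system has width at most $\sigma$. It is narrow because $d_{\Lambda_{\vec\tau}}=\tau_0>\sigma^+$.

Let $A$ be a cofinal branch through $R_k$. For $i\ge k$, the functions $e_g(i)$ with $g\in A$ are pairwise comparable, and their union $c_i$ has domain $\tau_i$. Choose $c_i$ arbitrarily for $i<k$. Given $f$, find $g\in A$ with $f\le g$. Then $e_f(i)\subseteq e_g(i)\subseteq c_i$ for all sufficiently large $i$.
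\end{proof}

\begin{lemma} \label{uniqueLemma}
Suppose $e\in V$ is a coherent family for a suitable sequence $\vec\tau$ of length $\sigma$, and $V'$ is a forcing extension with no new $\sigma$-sequences of ordinals. If $c,c'\in V'$ both trivialize $e$, then $c_i=c'_i$ for all sufficiently large $i$.
\end{lemma}

\begin{proof}
In $V'$, choose $f\in\prod_{i<\sigma}\tau_i$ such that $c_i\rest f(i)\neq c'_i\rest f(i)$ whenever $c_i\neq c'_i$. Then $f\in V$. For all sufficiently large $i$, we have $c_i\rest f(i)=e_f(i)=c'_i\rest f(i)$, and hence $c_i=c'_i$.
\end{proof}

\begin{theorem} \label{closureThm}
Let $\vec\tau$ be suitable and of length $\sigma$, and let $\delta=\sup(\vec\tau)$. Suppose that $\delta^\sigma=\delta^+$ and that every coherent family for $\vec\tau$ is trivial. Let $V[G]$ be a forcing extension that has no new $\sigma$-sequences of ordinals and contains a fresh function on $\tau_i$ for every $i<\sigma$. Then $V[G]$ contains a fresh function on $\delta^+$.
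\end{theorem}

\begin{proof}
Let $\Lambda=\Lambda_{\vec\tau}$, and write $f<^*g$ if $f(i)<g(i)$ for all sufficiently large $i$. In $V$, every subset of $\Lambda$ of size $\delta$ has a $<^*$-upper bound, and $|\Lambda|=\delta^+$. So we can fix in $V$ a sequence $\langle f_\alpha\mid\alpha<\delta^+\rangle$ that is $<^*$-increasing and $<^*$-cofinal in $\Lambda$.

In $V[G]$, choose a fresh function $b_i$ on $\tau_i$ for each $i$, and let $\gamma>0$ be an ordinal containing the ranges of all of them. Let $Z$ be the set $\prod_{i<\sigma}{}^{<\tau_i}\gamma$, as computed in $V$. For $y\in Z$, let $[y]\in V$ be the set of elements of $Z$ that agree with $y$ at all sufficiently large $i$. For $f\in\Lambda$, let
\[
y_f=\langle b_i\rest f(i)\mid i<\sigma\rangle.
\]
This is a $\sigma$-sequence of elements of $V$, so $y_f\in Z$.

Define $d:\delta^+\rightarrow V$ by $d(\alpha)=[y_{f_\alpha}]$. If $\alpha<\beta<\delta^+$, then
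\[
d(\alpha)=[\langle y_{f_\beta}(i)\rest f_\alpha(i)\mid i<\sigma\rangle].
\]
Thus $d\rest\beta$ can be computed in $V$ from $y_{f_\beta}$. It remains to show that $d\notin V$.

Suppose that $d\in V$, and work in $V$. For each $f\in\Lambda$, choose $\alpha$ with $f<^*f_\alpha$ and choose $y\in d(\alpha)$. Let $e_f(i)=y(i)\rest f(i)$ if $\lh(y(i))\ge f(i)$. Otherwise, let $e_f(i)$ be the function on $f(i)$ with constant value $0$. Then, for every $f$, we have $e_f(i)=b_i\rest f(i)$ for all sufficiently large $i$. It follows that $e\in V$ is a coherent family and that $\langle b_i\mid i<\sigma\rangle$ trivializes it. By assumption, some $c\in V$ also trivializes $e$. By Lemma \ref{uniqueLemma}, $b_i=c_i\in V$ for all sufficiently large $i$, which is a contradiction.
\end{proof}

\begin{corollary} \label{closureCor}
Let $S$ be realizable, let $\delta$ be a limit point of $S$, and suppose that $\sigma=\cf(\delta)<\min(S)$. Each of the following implies that $\delta^+\in S$.
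\begin{enumerate}
\item GCH holds, and every coherent family for a suitable sequence of length $\sigma$ is trivial.
\item There is a strongly compact cardinal $\kappa$ with $\sigma<\kappa<\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\bb P$ be weakly homogeneous with $\FRESH(\bb P)=S$, and let $\vec\tau$ be a suitable sequence of elements of $S$ that is cofinal in $\delta$. By Proposition \ref{basicProp}(2), $\bb P$ adds no new $\sigma$-sequences. By Remark \ref{homogeneousRemark}, every extension by $\bb P$ contains a fresh function on each $\tau_i$. In case (1), we can now apply Theorem \ref{closureThm}.

In case (2), choose $\vec\tau$ with $\tau_0\ge\kappa$. By Solovay's theorem \cite{solovay}, $\delta^\sigma=\delta^+$. It is shown in \cite{lh_revisited} that, if $\kappa$ is strongly compact and $d_\Lambda\ge\kappa$, then every $\Lambda$-system of width less than $\kappa$ has a cofinal branch. So Proposition \ref{systemProp} and Theorem \ref{closureThm} apply.
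\end{proof}

By \cite[Theorem B]{lh_revisited}, it is consistent, relative to a proper class of supercompact cardinals, that $NSP(\Lambda)$ holds for all $\Lambda$. We need GCH as well, so we verify the required instances directly. We use the following standard fact. The embedding is constructed, for example, in the proof of \cite[Theorem 5.1]{lh_squares}.

\begin{fact} \label{embeddingFact}
Suppose $\mu<\kappa$, $\mu$ is regular, and $\kappa$ is supercompact. Let $V'$ be an extension by $\Coll(\mu,<\kappa)$ followed by a $\kappa$-directed closed set forcing. Then, for every ordinal $\theta$, there is a $\mu$-closed poset in $V'$ which forces that there is an elementary embedding $j:V'\rightarrow M$ such that $M$ is transitive, $\mathrm{crit}(j)=\kappa$, $j(\kappa)>\theta$, and $j[\theta]\in M$.
\end{fact}

\begin{lemma} \label{trivialLemma}
Let $\mu$, $\kappa$, and $V'$ be as in Fact \ref{embeddingFact}. In $V'$, if $\vec\tau$ is a suitable sequence of length $\sigma<\mu$ and $\tau_0\ge\kappa$, then every coherent family for $\vec\tau$ is trivial.
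\end{lemma}

\begin{proof}
Let $e\in V'$ be such a family, and let $\delta=\sup(\vec\tau)$. Let $\bb R$ be the poset given by Fact \ref{embeddingFact} for $\theta=\delta$.

We first show that $\bb R$ forces $e$ to be trivial. In an extension by $\bb R$, let $j:V'\rightarrow M$ be the embedding, and let $g(i)=\sup(j[\tau_i])$ for $i<\sigma$. Since $j[\delta]\in M$, we have $g\in M$. Since $\tau_i<j(\kappa)\le j(\tau_i)$ and $j(\tau_i)$ is regular in $M$, we have $g\in j(\Lambda_{\vec\tau})$. For $i<\sigma$ and $\zeta<\tau_i$, let $c_i(\zeta)=x$ if $j(e)_g(i)(j(\zeta))=j(x)$, and let $c_i(\zeta)=0$ if there is no such $x$.

Let $f\in\Lambda_{\vec\tau}$. Then $j(f)(i)=j(f(i))<g(i)$ for all $i<\sigma$. By the coherence of $j(e)$ in $M$, we have $j(e_f(i))\subseteq j(e)_g(i)$ for all sufficiently large $i$. For these $i$, it follows that $e_f(i)\subseteq c_i$. So $c$ trivializes $e$.

Now let $H\times H'$ be $\bb R\times\bb R$-generic over $V'$, and let $c\in V'[H]$ and $c'\in V'[H']$ trivialize $e$. As $\bb R\times\bb R$ is $\sigma^+$-closed, Lemma \ref{uniqueLemma} gives $k<\sigma$ such that $c_i=c'_i$ for all $i\ge k$. By mutual genericity, $\langle c_i\mid k\le i<\sigma\rangle\in V'$. Hence $e$ is trivial in $V'$.
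\end{proof}

\begin{theorem} \label{oneSupercompactThm}
Suppose GCH holds and $\kappa$ is supercompact. In the extension by $\Coll(\omega_1,<\kappa)$, GCH holds, and a countable set of regular cardinals is realizable iff it contains $\aleph_0$ or is Easton closed. In particular, $\{\aleph_n\mid0<n<\omega\}$ is not realizable there.
\end{theorem}

\begin{proof}
GCH is preserved, and $\kappa=\aleph_2$ in the extension. By Lemma \ref{trivialLemma}, every coherent family for a suitable sequence of length $\omega$ is trivial. Now combine Corollary \ref{closureCor}(1) with Theorem \ref{omitThm}. The empty set is realized by the trivial poset.
\end{proof}

With more large cardinals, we can treat all cofinalities at once.

\begin{theorem} \label{globalThm}
Suppose there is a proper class of supercompact cardinals. Then there is a model of GCH in which every nonempty realizable set is weakly Easton closed. In this model, a nonempty set $S$ of regular cardinals with $|S|\le\min(S)$ is realizable iff it is weakly Easton closed.
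\end{theorem}

\begin{proof}
We use the model of \cite[Theorem 5.2]{lh_squares}, whose construction we recall. Let $\langle\kappa_i\mid i\in\On\rangle$ be continuous and increasing, with $\kappa_0=\omega$. The cardinal $\kappa_{i+1}$ is supercompact if $i$ is zero or a successor, and it is $\kappa_i^+$ if $i$ is a limit. By passing to a rank initial segment of the universe if necessary, we assume that $\kappa_i$ is singular for every limit $i$. Let $\langle\bb P_i\mid i\in\On\rangle$ be the full-support iteration that forces with $\Coll(\kappa_i,<\kappa_{i+1})$ at stage $i$ if $i$ is zero or a successor, and that is trivial at limit stages. If $i$ is zero or a successor, then the iteration from stage $i$ onward is $\kappa_i$-directed closed. In the final model $V^*$, we have $\kappa_i=\aleph_i$ for all $i$.

We first check GCH in $V^*$. If $i$ is zero or a successor, then $2^{\kappa_i}=\kappa_{i+1}$ holds after stage $i$, and the rest of the iteration adds no subsets of $\kappa_i$. Suppose $i$ is a limit and GCH holds below $\kappa_i$. Let $\kappa_m$ be the cofinality of $\kappa_i$ in $V^*$, so that $2^{\kappa_i}=\kappa_i^{\kappa_m}$ there. All $\kappa_m$-sequences of ordinals in $V^*$ lie in the extension by $\bb P_{m+1}$, which is a poset of size less than $\kappa_i$. In $V$, the cardinal $\kappa_i$ is a singular strong limit above a supercompact cardinal, so $2^{\kappa_i}=\kappa_{i+1}$ by \cite{solovay}. This persists in the extension by $\bb P_{m+1}$. Hence $2^{\kappa_i}=\kappa_{i+1}$ in $V^*$.

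Now let $e\in V^*$ be a coherent family for a suitable sequence $\vec\tau$ of length $\sigma=\kappa_i$. Then $\tau_0\ge\kappa_{i+2}$. For a large enough $k$, both $e$ and $\Lambda_{\vec\tau}$ lie in the extension by $\bb P_k$. The cardinal $\kappa_{i+2}$ is still supercompact in the extension by $\bb P_{i+1}$, since this poset is small. Over that model, the extension by $\bb P_k$ is obtained by $\Coll(\kappa_{i+1},<\kappa_{i+2})$ followed by a $\kappa_{i+2}$-directed closed forcing. By Lemma \ref{trivialLemma}, $e$ is trivial. The theorem now follows from Corollary \ref{closureCor}(1) and Theorem \ref{omitThm}.
\end{proof}

\section{Realizing every set} \label{everySect}

In this section, we construct a model of GCH in which every set of regular cardinals is realizable. We add a Cohen subset to every regular cardinal and then pass to the inner model that knows the generic object only up to changes at finitely many cardinals. Over this model, any collection of the Cohen sets can be put back without adding fresh functions anywhere else.

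Throughout the section, $V$ satisfies GCH and has no inaccessible cardinals. We first work below a fixed cardinal $\theta$. Let $R$ be the set of regular cardinals less than $\theta$. Then $R$ is sparse. Let $\bb B$ be the standard product $\prod_{\tau\in R}\Add(\tau,1)$, let $G$ be $\bb B$-generic over $V$, and let $b_\tau\in{}^\tau2$ be the generic function added at $\tau$. Then
\[
G=\{p\in\bb B\mid p(\tau)\subseteq b_\tau\text{ for all }\tau\in R\}.
\]

For $p,q\in\bb B$, let $q\le^*p$ iff $q(\tau)\supseteq p(\tau)$ for all but finitely many $\tau$. If $q\le^*p$, then we can change $q$ at finitely many coordinates to obtain an extension of $p$. So the identity is a projection from $\bb B$ to $(\bb B,\le^*)$. The generic filter that $G$ induces on $(\bb B,\le^*)$ is
\[
G^*=\{p\in\bb B\mid p(\tau)\subseteq b_\tau\text{ for all but finitely many }\tau\in R\}.
\]
Let $W=V[G^*]$. For $\tau\in R$, let $N_\tau=V[G\rest(R\setminus\{\tau\})]$. The definition of $G^*$ does not depend on any single $b_\tau$, so $W\subseteq N_\tau$ for every $\tau$. The main point is the following converse.

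\begin{lemma} \label{intersectionLemma}
Suppose $d\in V[G]$ is a function from an ordinal to $\On$ and $d\in N_\tau$ for every $\tau\in R$. Then $d\in W$.
\end{lemma}

\begin{proof}
Let $\dot d$ be a name for $d$, and let $p_0\in G$ force that $\dot d$ satisfies the hypotheses of the lemma. For $r\le q$ in $\bb B$ and $\tau\in R$, let $r[\tau,q]$ be the condition obtained from $r$ by replacing $r(\tau)$ with $q(\tau)$. Note that $r\le r[\tau,q]\le q$. Let $D_\tau$ be the set of $q\in\bb B$ such that, for all $r\le q$ and all ordinals $\beta$ and $x$,
\[
r\Vdash\dot d(\beta)=x\quad\Longrightarrow\quad r[\tau,q]\Vdash\dot d(\beta)=x.
\]
We will show that $G$ contains a condition lying in every $D_\tau$. There are too many of these sets for closure alone to give this.

\begin{claim} \label{denseClaim}
Each $D_\tau$ is open, and it is dense below $p_0$.
\end{claim}

\begin{proof}
If $r\le q'\le q$, then $r[\tau,q']\le r[\tau,q]$, so $D_\tau$ is open. Below $p_0$, it is dense to find a condition $q$ and a $\bb B\rest(R\setminus\{\tau\})$-name $\dot e$ such that $q\Vdash\dot d=\dot e$. Suppose $r\le q$ forces $\dot d(\beta)=x$. Then $r$ forces $\dot e(\beta)=x$, and this does not depend on $r(\tau)$. So $r[\tau,q]$ forces $\dot e(\beta)=x$. Since $r[\tau,q]\le q$, it also forces $\dot d(\beta)=x$. Thus $q\in D_\tau$.
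\end{proof}

For a regular cardinal $\mu$, write $q'\le_\mu q$ if $q'\le q$ and $q'\rest(\mu+1)=q\rest(\mu+1)$. Every $\le_\mu$-decreasing sequence of length at most $\mu$ has a $\le_\mu$-lower bound.

\begin{claim} \label{oneClaim}
Suppose $\mu$ is regular, $\tau\in R$, $\mu<\tau$, and $q\le p_0$. Then there is $q'\le_\mu q$ in $D_\tau$.
\end{claim}

\begin{proof}
Write conditions as pairs $(s,u)$, where $s\in\bb B\rest(\mu+1)$ and $u$ is the part above $\mu$. Let $q=(s_0,u_0)$. There are at most $\mu$ extensions $s$ of $s_0$. Go through them one at a time, building a decreasing sequence of upper parts below $u_0$. At the step for $s$, use Claim \ref{denseClaim} to find $s'\le s$ and a stronger upper part $u$ with $(s',u)\in D_\tau$. Let $u^*$ be a lower bound for the upper parts. Since $D_\tau$ is open, the set
\[
E=\{s\le s_0\mid(s,u^*)\in D_\tau\}
\]
is dense below $s_0$. We show that $q'=(s_0,u^*)$ is in $D_\tau$.

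Suppose $r=(s_1,u_1)\le q'$ forces $\dot d(\beta)=x$. As $\tau>\mu$, we have $r[\tau,q']=(s_1,v)$, where $v$ is $u_1$ with its value at $\tau$ replaced by $u^*(\tau)$. Let $(s_2,u_2)$ be any extension of $(s_1,v)$, and choose $s\in E$ below $s_2$. The condition $(s,u_1)$ extends $r$, so it forces $\dot d(\beta)=x$. It also extends $(s,u^*)\in D_\tau$. Therefore $(s,v)$ forces $\dot d(\beta)=x$, and so does its extension $(s,u_2)$, which is below $(s_2,u_2)$. Hence the conditions forcing $\dot d(\beta)=x$ are dense below $r[\tau,q']$, as required.
\end{proof}

\begin{claim} \label{manyClaim}
Suppose $\eta\le\theta$ is an infinite cardinal, $\mu$ is regular, and $q\le p_0$. Then there is $q'\le_\mu q$ such that $q'\in D_\tau$ for all $\tau\in R$ with $\mu<\tau<\eta$.
\end{claim}

\begin{proof}
We argue by induction on $\eta$, for all $\mu$ and $q$ at once. There is nothing to prove if $\eta\le\mu$, so assume that $\mu<\eta$. If $\eta=\nu^+$, apply the inductive hypothesis to $\nu$ and then, if $\nu$ is regular and greater than $\mu$, apply Claim \ref{oneClaim} with $\tau=\nu$.

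Suppose $\eta$ is a limit cardinal. As there are no inaccessible cardinals, $\eta$ is singular. Let $\mu'=\max(\mu,\cf(\eta))$. Then $\mu'$ is regular and $(\mu')^+<\eta$. By the inductive hypothesis for $(\mu')^+$, there is $q_0\le_\mu q$ that lies in $D_\tau$ for all regular $\tau$ with $\mu<\tau\le\mu'$. Let $\langle\eta_i\mid i<\cf(\eta)\rangle$ be a cofinal sequence of infinite cardinals below $\eta$. Using the inductive hypothesis for $\eta_i$ and $\mu'$ at step $i$, build a $\le_{\mu'}$-decreasing sequence $\langle q_i\mid i\le\cf(\eta)\rangle$ such that $q_{i+1}\in D_\tau$ for all regular $\tau$ with $\mu'<\tau<\eta_i$. Lower bounds exist at limit steps because $\cf(\eta)\le\mu'$. Since the sets $D_\tau$ are open, $q_{\cf(\eta)}$ is as desired.
\end{proof}

By Claim \ref{denseClaim} for $\tau=\omega$, followed by Claim \ref{manyClaim} for $\eta=\theta$ and $\mu=\omega$, the set $\bigcap_{\tau\in R}D_\tau$ is dense below $p_0$. Fix $q\in G$ in this set. We claim that
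\[
d(\beta)=x\quad\Longleftrightarrow\quad\text{there is }r\in G^*\text{ such that }r\le q\text{ and }r\Vdash\dot d(\beta)=x.
\]
The forward direction holds because $G\subseteq G^*$. Conversely, let $r$ be as on the right, and let $F$ be the finite set of $\tau$ such that $r(\tau)\not\subseteq b_\tau$. Replace $r(\tau)$ by $q(\tau)$ for each $\tau\in F$ in turn. Since $q\in D_\tau$, each step yields an extension of $q$ that forces $\dot d(\beta)=x$. The last of these conditions is in $G$, so $d(\beta)=x$. The displayed equivalence defines $d$ in $V[G^*]$.
\end{proof}

For $S\subseteq R$ in $W$, let
\[
\bb Q_S=\{p\rest S\mid p\in G^*\},
\]
ordered by coordinatewise extension. This poset is in $W$. We do not assume that $S\in V$. Let
\[
G_S=\{u\in\bb Q_S\mid u(\tau)\subseteq b_\tau\text{ for all }\tau\in S\}.
\]

\begin{theorem} \label{localThm}
Let $S\subseteq R$ be in $W$. Then $\bb Q_S$ is weakly homogeneous in $W$, and $G_S$ is $\bb Q_S$-generic over $W$. A regular cardinal $\lambda$ is the domain of a function in $W[G_S]$ that is fresh over $W$ iff $\lambda\in S$.
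\end{theorem}

\begin{proof}
For $p,p'\in\bb B$, define $p\sqcup p'\in\bb B$ by letting $(p\sqcup p')(\tau)$ be $p(\tau)\cup p'(\tau)$ if these two sequences are comparable, and $p(\tau)$ otherwise. Then $p\sqcup p'\le p$. If $p,p'\in G^*$, then $p\sqcup p'\in G^*$.

By Fact \ref{projectionFact}(1), $G$ is generic over $W$ for $G^*$ with the order of $\bb B$. The map $p\mapsto p\rest S$ is a projection from this poset to $\bb Q_S$. Indeed, if $p,p'\in G^*$ and $p'\rest S\le p\rest S$, then $(p\sqcup p')\rest S=p'\rest S$. The image of $G$ under this map is $G_S$. To see this, suppose $p\in G^*$ and $p\rest S\in G_S$. The finitely many $\tau$ with $p(\tau)\not\subseteq b_\tau$ lie outside $S$, and replacing $p(\tau)$ by the empty sequence at these $\tau$ gives a member of $G$. Since $G_S$ is upward closed, it is $\bb Q_S$-generic over $W$.

For weak homogeneity, let $p,p'\in G^*$. The set $F$ of $\tau\in S$ at which $p(\tau)$ and $p'(\tau)$ are incomparable is finite. For $\tau\in F$, choose $x_\tau\in({}^\tau2)^V$ such that $p(\tau)+x_\tau$ is comparable with $p'(\tau)$. Adding $x_\tau$ at each coordinate $\tau\in F$ defines an automorphism $\pi$ of $\bb B$ that maps $G^*$ onto itself. So $\pi$ induces an automorphism of $\bb Q_S$. The condition $(\pi(p)\sqcup p')\rest S$ extends both $\pi(p)\rest S$ and $p'\rest S$.

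If $\tau\in S$, then $b_\tau\in W[G_S]$, and its proper initial segments are in $V$. It is generic over $N_\tau\supseteq W$, so it is not in $W$. Thus $b_\tau$ is fresh over $W$.

Finally, suppose $\lambda\notin S$ is regular, $d:\lambda\rightarrow\On$ is in $W[G_S]$, and all proper initial segments of $d$ are in $W$. We show that $d\in N_\tau$ for every $\tau\in R$. If $\tau\notin S$, then $N_\tau$ contains $W$ and $\langle b_\upsilon\mid\upsilon\in S\rangle$, so $W[G_S]\subseteq N_\tau$. If $\tau\in S$, then $\tau\neq\lambda$ and the proper initial segments of $d$ are in $N_\tau$, so $d\in N_\tau$ by Lemma \ref{removalLemma}. By Lemma \ref{intersectionLemma}, $d\in W$.
\end{proof}

We now remove the bound $\theta$.

\begin{theorem} \label{everyThm}
If ZFC is consistent, then so is ZFC + GCH together with the statement that every set of regular cardinals is the spectrum of a weakly homogeneous, cofinality-preserving poset.
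\end{theorem}

\begin{proof}
Let $V$ satisfy GCH and have no inaccessible cardinals. For example, take $L$, or $L_\kappa$ for the least inaccessible $\kappa$ of $L$ if there is one. Let $G$ be generic for the class-sized Easton product of the posets $\Add(\tau,1)$, where $\tau$ ranges over all regular cardinals. By Easton's theorem \cite[Chapter 15]{jech}, $V[G]$ satisfies ZFC, in the language with predicates for $V$ and $G$. It has the same cofinalities as $V$ and satisfies GCH. Because there are no inaccessible cardinals, the part of the product below a cardinal $\theta$ is the poset $\bb B$ considered above. Let $W_\theta$ be the model $W$ obtained from $G\rest\theta$. These models increase with $\theta$. Let $W_\infty=\bigcup_\theta W_\theta$.

The class $W_\infty$ is transitive, contains the ordinals, and is closed under the G\"odel operations. By Replacement in $V[G]$, every subset of $W_\infty$ is contained in a rank initial segment of some $W_\theta$, and this initial segment is an element of $W_\infty$. So $W_\infty$ is almost universal, and it is therefore a model of ZF (see \cite[Theorem 13.9]{jech}). It satisfies the Axiom of Choice because each $W_\theta$ does. Since $V\subseteq W_\infty\subseteq V[G]$, it has the same cofinalities as $V$ and satisfies GCH.

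Let $S\in W_\infty$ be a set of regular cardinals. For all sufficiently large $\theta$, we have $S\subseteq\theta$ and $S\in W_\theta$, and the objects $\bb Q_S$ and $G_S$ do not depend on $\theta$. By Theorem \ref{localThm}, $\bb Q_S$ is weakly homogeneous and $G_S$ is generic over each of these $W_\theta$, hence over $W_\infty$. Moreover, $W_\infty[G_S]$ is the union of the models $W_\theta[G_S]$.

If $\tau\in S$, then $b_\tau$ is in no $W_\theta$, so it is fresh over $W_\infty$. Suppose $\lambda\notin S$ is regular and $d:\lambda\rightarrow\On$ is in $W_\infty[G_S]$, with all proper initial segments in $W_\infty$. By Replacement, there is a large $\theta$ such that $d\in W_\theta[G_S]$ and all of these initial segments are in $W_\theta$. By Theorem \ref{localThm}, $d\in W_\theta$. Also, $W_\infty[G_S]\subseteq V[G]$, so no cofinalities are changed. By Remark \ref{homogeneousRemark}, in $W_\infty$ the poset $\bb Q_S$ preserves cofinalities and $\FRESH(\bb Q_S)=S$.
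\end{proof}

Combining this with Theorem \ref{oneSupercompactThm}, and recalling that a supercompact cardinal is consistent with GCH if it is consistent at all, we obtain the following.

\begin{corollary}
If ZFC is consistent with the existence of a supercompact cardinal, then each of the following statements is independent of ZFC + GCH.
\begin{enumerate}
\item Every set of regular cardinals is realizable.
\item $\{\aleph_n\mid0<n<\omega\}$ is realizable.
\end{enumerate}
\end{corollary}

\begin{remark}
By Corollary \ref{closureCor}(2), if there is a strongly compact cardinal $\kappa$, then $\{\kappa^{+n}\mid n<\omega\}$ is not realizable. So some restriction on large cardinals is necessary in Theorem \ref{everyThm}.
\end{remark}

\section{Open questions}

We end with three questions that our methods leave open.

\begin{question}
Suppose $V=L$. Is $\{\aleph_n\mid0<n<\omega\}$ realizable? What is the consistency strength of GCH together with the failure of this set to be realizable?
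\end{question}

By Corollary \ref{closureCor}(1), a poset realizing this set under GCH requires a nontrivial coherent family in the ground model. In Section \ref{everySect}, such families were added generically. One would like to build suitable ones from square and diamond principles.

\begin{question}
Assume GCH. Is $\{\aleph_0\}\cup\{\aleph_{\alpha+2}\mid\alpha<\omega_1\}$ realizable?
\end{question}

This set is weakly Easton closed, and it is realizable in the model of Theorem \ref{everyThm}. Theorem \ref{omitThm} does not apply to it, because the proof needs each initial segment of the Cohen real to choose candidates for only finitely many cardinals.

\begin{question}
Is it consistent with GCH that there is an inaccessible cardinal $\kappa$ and every set of regular cardinals below $\kappa^{++}$ is realizable?
\end{question}

The absence of inaccessible cardinals was used in an essential way in Claim \ref{manyClaim}.

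\end{document}
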